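\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\NC}{{\rm NC}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[The range of the Kirchberg type tensor theorem]{The exact range of the Kirchberg type tensor theorem for operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L06, 46L07, 47L07}
\keywords{operator system, tensor product, quotient, weak expectation property, Kirchberg's theorem}

\begin{abstract}
Han constructed operator systems $\mathfrak C_I$ which have all operator systems as quotients and satisfy $\mathfrak C_I\otimes_{\min}B(H)=\mathfrak C_I\otimes_{\max}B(H)$. We determine all operator systems that can take the place of $B(H)$ in a theorem of this kind. Given a cardinal $\kappa$ and an operator system $\cT$, the identity
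$$\cU\otimes_{\min}\cT=\cU\otimes_{\max}\cT$$
holds for some $\cU$ having all operator systems of dimension at most $\kappa$ as quotients if and only if $\kappa$ is countable or $\cT$ has the weak expectation property. In countable dimension, a single operator system with the lifting property serves for every $\cT$.

The operator system analogue $\cU\otimes_{\min}\cU=\cU\otimes_{\rm c}\cU$ of Kirchberg's conjecture has the same threshold: it holds for a suitable universal $\cU$ if and only if $\kappa$ is countable.
\end{abstract}

\maketitle

\section{Introduction}

Unital $C^*$-algebras have two kinds of universal objects: the algebras $C^*(\mathbb F)$ for quotients and the algebras $B(H)$ for embeddings. Kirchberg \cite{Ki} showed that $C^*(\mathbb F)\otimes B(H)$ carries only one $C^*$-norm. Han \cite{H2} carried this over to operator systems. He built coproducts $\mathfrak C_I$ of finite dimensional $C^*$-algebras, showed that they have the lifting property and have all operator systems as quotients, and proved that
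$$\mathfrak C_I\otimes_{\min}B(H)=\mathfrak C_I\otimes_{\max}B(H).$$
The smallest of them, $\mathfrak C_1$, has every operator system of countable dimension as a quotient.

By the work of Kavruk, Paulsen, Todorov and Tomforde \cite{KPTT2}, $B(H)$ may be replaced here by any operator system with the weak expectation property. No other $C^*$-algebra can replace it as long as the first factor is $\mathfrak C_I$ \cite[Theorem 4.2]{H2}. This leaves open whether other universal objects do better. In the $C^*$-algebra category they do not, because a surjection onto $C^*(\mathbb F)$ splits. That argument is not available for operator systems, where only $\mathbb C$ is projective \cite[Proposition 5.1]{H2}.

We settle the question for all operator systems and all cardinals. Call $\cU$ {\em $\kappa$-universal} if every operator system of dimension at most $\kappa$ is a quotient of $\cU$. Our main result, Theorem \ref{main}, says that
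$$\cU\otimes_{\min}\cT=\cU\otimes_{\max}\cT$$
holds for some $\kappa$-universal $\cU$ if and only if
$$\kappa\le\aleph_0\qquad\text{or}\qquad \cT\text{ has the weak expectation property}.$$
In both cases $\cU$ can be chosen with the lifting property.

In Section 3, we replace $\mathfrak C_1$ by an $\aleph_0$-universal operator system $\mathfrak K$ with the lifting property such that
$$\mathfrak K\otimes_{\min}\cT=\mathfrak K\otimes_{\max}\cT\qquad\text{for every operator system }\cT.$$
Thus the hypothesis on the second factor disappears in countable dimension. The construction is short. It is a matricial version of Lazar's realization of metrizable compact convex sets as sections of one simplex \cite{La}.

Most of the paper is devoted to the converse in uncountable dimension. Particular operator systems and $C^*$-algebras are known to detect the weak expectation property or nuclearity; see \cite{Ka} and, for recent examples, \cite{Har,VND}. Here we have no control over $\cU$, which need not have any lifting property, and $\cT$ need not be a $C^*$-algebra. Universality only gives us liftings of contractions with a bounded loss in norm. In Section 4, we remove this loss by a criterion for the existence of a conditional expectation between arbitrary von Neumann algebras. It builds on results of Haagerup and Pisier \cite{Haa,P1,P2}. In Section 5, we combine it with the theory of maximal representations.

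Two further results are obtained in the final section. If $\cU$ is $\aleph_1$-universal and $\cT$ contains all finite dimensional operator systems, then their minimal and maximal tensor products agree exactly when $\cU$ has the local lifting property and $\cT$ has the weak expectation property. The other result concerns the identity
$$\cU\otimes_{\min}\cU=\cU\otimes_{\rm c}\cU.$$
For $\cU=\mathfrak C_I$ it is equivalent to Kirchberg's conjecture \cite[Corollary 4.3]{H2}, and hence false \cite{JNVWY}. It holds for $\mathfrak K$, and we show that it fails for every $\aleph_1$-universal operator system.

\section{Preliminaries}

Operator systems are not assumed to be complete, and dimension means vector space dimension. Representations are unital. We use the tensor products $\min$, ${\rm c}$ and $\max$ of \cite{KPTT1}. All three are functorial, and $\min$ is injective and spatial. A linear map $\Omega:\cS\otimes_{\max}\cT\to B(H)$ is completely positive if and only if $\Omega_{nm}(P\otimes Q)\ge0$ for all $P\in M_n(\cS)^+$ and $Q\in M_m(\cT)^+$. If $\varphi$ and $\psi$ are unital completely positive maps with commuting ranges, then $\varphi\cdot\psi:s\otimes t\mapsto\varphi(s)\psi(t)$ is completely positive on $\cS\otimes_{\rm c}\cT$, and hence on $\cS\otimes_{\max}\cT$.

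An element $x\in M_n(\cS)$ is {\em strictly positive} if $x\ge\delta 1$ for some $\delta>0$. We say that $\cS$ is a {\em quotient} of $\cU$ if there is a complete order quotient map $\cU\to\cS$. This is a unital completely positive map under which every strictly positive matrix over $\cS$ has a positive preimage. An operator system has the {\em lifting property} if each of its unital completely positive maps into a quotient $C^*$-algebra $\cA/\mathcal I$ has a unital completely positive lifting into $\cA$. It has the {\em local lifting property} if such liftings exist on finite dimensional subsystems. The system $\mathfrak C_I$ has the lifting property and is $\kappa$-universal for sufficiently large $I$ \cite[Theorems 3.5 and 3.7]{H2}.

An operator system $\cT\subset B(K)$ has the {\em weak expectation property} if the inclusion $\cT\subset\cT^{**}$ extends to a completely positive map on $B(K)$. In that case $\cS\otimes_{\max}\cT$ is a subsystem of $\cS\otimes_{\max}B(K)$ for every $\cS$ \cite{KPTT2,H1}. The local lifting property of $\cS$ is equivalent to $\cS\otimes_{\min}B(H)=\cS\otimes_{\max}B(H)$ for all $H$ \cite[Section 8]{KPTT2}. Consequently,
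\begin{equation}\label{known}
\cS\otimes_{\min}\cT=\cS\otimes_{\max}\cT
\end{equation}
whenever $\cS$ has the local lifting property and $\cT$ has the weak expectation property.

The noncommutative cube $\NC(I)$ is the span of $1$ and the generators $h_i$ $(i\in I)$ in the universal unital $C^*$-algebra generated by self-adjoint contractions \cite{FKPT}. We write $\NC(m)$ when $I=\{1,\dots,m\}$. For self-adjoint contractions $w_i$ in an operator system, $h_i\mapsto w_i$ defines a unital completely positive map. In particular,
\begin{equation}\label{ell1}
\Big\|\lambda_01+\sum_i\lambda_ih_i\Big\|=|\lambda_0|+\sum_i|\lambda_i|\qquad(\lambda_0,\lambda_i\in\mathbb R).
\end{equation}

Suppose that $\cS$ generates the $C^*$-algebra $\cA$. A representation $\pi:\cA\to B(H)$ is called {\em maximal} if it is the only completely positive extension of $\pi|_{\cS}$. We need three facts about this notion \cite{DM,A1,A2}.
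\begin{enumerate}
\item[(M1)] Let $\pi$ be maximal and let $\Pi$ be a representation on a Hilbert space containing $H$. If $P_H\Pi(s)|_H=\pi(s)$ for $s\in\cS$, then $H$ reduces $\Pi$ and $\Pi(a)|_H=\pi(a)$ for $a\in\cA$.
\item[(M2)] Direct sums and subrepresentations of maximal representations are maximal.
\item[(M3)] Every unital completely positive map $\cS\to B(H)$ is a compression of the restriction of a maximal representation.
\end{enumerate}
By (M2), there is a central projection $z\in\cA^{**}$ such that the maximal representations are exactly the maps $a\mapsto\sigma(za)$, where $\sigma$ is a normal representation of
$$N_{\cS}:=z\cA^{**}.$$
We call $\cS$ a {\em simplex system} if normal functionals on $N_{\cS}$ are determined by their values on $z\cS$. This is the notion of a noncommutative simplex due to Kennedy and Shamovich \cite{KS}. The following lemma is part of their theory.

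\begin{lem}\label{bidual}
If $\cS$ is a simplex system, then there is a unital completely positive map $N_{\cS}\to\cS^{**}$ which sends $zs$ to $s$ for every $s\in\cS$.
\end{lem}

\begin{proof}
The restriction map $r:(N_{\cS})_*\to\cS^*$ is injective. By (M3), every completely positive map $\cS\to M_n$ is the restriction of a normal completely positive map $N_{\cS}\to M_n$. Hence $r$ is bijective, and $r^{-1}$ is bounded and completely positive. The adjoint of $r^{-1}$ is the required map.
\end{proof}

\section{Universal operator systems}

Let $\mathfrak K$ be the unital $*$-subalgebra of $\prod_{n\ge1}M_n$ spanned by the unit and the finitely supported sequences. It is the increasing union of the finite dimensional $C^*$-algebras
$$F_d=\{(\alpha_1,\dots,\alpha_d,\lambda I_{d+1},\lambda I_{d+2},\dots)\}\simeq M_1\oplus\cdots\oplus M_d\oplus\mathbb C.$$

\begin{thm}\label{K}
The operator system $\mathfrak K$ has the following properties:
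\begin{enumerate}
\item[(i)] $\mathfrak K\otimes_{\min}\cT=\mathfrak K\otimes_{\max}\cT$ for every operator system $\cT$;
\item[(ii)] $\mathfrak K$ has the lifting property;
\item[(iii)] every operator system of countable dimension is a quotient of $\mathfrak K$;
\item[(iv)] every separable operator system has a dense subsystem which is a quotient of $\mathfrak K$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) A positive matrix over $\mathfrak K\otimes_{\min}\cT$ is positive over $F_d\otimes_{\min}\cT=F_d\otimes_{\max}\cT$ for some $d$. By functoriality, it is positive over $\mathfrak K\otimes_{\max}\cT$.

(ii) The completion of $\mathfrak K$ is a separable nuclear $C^*$-algebra, so the Choi--Effros lifting theorem \cite{CE} applies.

(iii) Fix a countable basis $\{s_l\}$ of $\cS$ consisting of self-adjoint elements and containing $1$. Call a self-adjoint element $\sum_l\alpha_l\otimes s_l$ of $M_k(\cS)$ {\em rational} if the matrices $\alpha_l$ have entries in $\mathbb Q+i\mathbb Q$. Enumerate the positive rational elements of all sizes as $x_j\in M_{k_j}(\cS)^+$, $j\ge1$.

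A strictly positive $x\in M_k(\cS)$ is an interior point of $M_k(E)^+$ in $M_k(E)_{sa}$ for some operator system $E$ spanned by finitely many of the $s_l$. So $x$ lies in a box with rational vertices contained in $M_k(E)^+$. Hence it is a convex combination of finitely many $x_j$.

Choose integers $n_1<n_2<\cdots$ with $n_j\ge k_j$, and define completely positive maps
$$\varphi_j:\alpha\in M_{n_j}\mapsto\delta_j\sum_{\mu,\nu\le k_j}\alpha_{\mu\nu}(x_j)_{\mu\nu}\in\cS,$$
where $\delta_j>0$ is so small that $\varphi_j(I)\le2^{-j}1$. For a finitely supported sequence $(\alpha_n)$, put
$$\Phi(\lambda1+(\alpha_n))=\lambda1+\sum_j\varphi_j(\alpha_{n_j}).$$
On $F_d$, this unital map is given by
$$(\beta_1,\dots,\beta_d,\lambda)\mapsto\sum_{n_j\le d}\varphi_j(\beta_{n_j})+\lambda\Big(1-\sum_{n_j\le d}\varphi_j(I)\Big),$$
which is a sum of completely positive maps. Thus $\Phi:\mathfrak K\to\cS$ is completely positive. The positive matrix $\delta_j^{-1}[e_{\mu\nu}]_{\mu,\nu\le k_j}$ over the summand $M_{n_j}$ is mapped to $x_j$. Taking convex combinations, we see that every strictly positive matrix over $\cS$ has a positive preimage.

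(iv) Apply (iii) to a dense subsystem of countable dimension.
\end{proof}

The liftings in this proof are not uniformly bounded. In uncountable dimension, a uniform bound is forced on a large set. We say that $\cU$ {\em lifts cubes} with constant $C$ if, for every $m$, there are a unital completely positive map $\Phi:\cU\to\NC(m)$ and self-adjoint elements $x_1,\dots,x_m\in\cU$ such that
$$\Phi(x_i)=h_i\qquad\text{and}\qquad\|x_i\|\le C.$$

\begin{prop}\label{cubes}
An operator system $\cU$ lifts cubes in each of the following cases:
\begin{enumerate}
\item[(i)] for some uncountable $I$, there is a unital completely positive map from $\cU$ to the completion of $\NC(I)$ with dense range;
\item[(ii)] there is a unital completely positive map from $\cU$ onto the completion of $\NC(\mathbb N)$.
\end{enumerate}
In particular, every $\aleph_1$-universal operator system lifts cubes.
\end{prop}

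\begin{proof}
Let $\Psi$ be the given map. There are $R\ge1$ and self-adjoint elements $y_i\in\cU$, for infinitely many indices $i$, with
$$\|y_i\|\le R\qquad\text{and}\qquad\|\Psi(y_i)-h_i\|\le\tfrac12.$$
In case (i), choose $y_i$ satisfying the second inequality for every $i$, and use the uncountability of $I$. In case (ii), Baire's theorem shows that the closure of the image of the unit ball is a neighbourhood of $0$.

Label $m$ of these indices as $1,\dots,m$. Let $\Phi:\cU\to\NC(m)$ be $\Psi$ followed by the unital completely positive map which fixes $h_1,\dots,h_m$ and annihilates the other generators. Define a real linear map $\gamma:\NC(m)_{sa}\to\cU_{sa}$ by $\gamma(1)=1$ and $\gamma(h_i)=y_i$. By \eqref{ell1}, we have $\|\gamma\|\le R$ and $\|\Phi\gamma-{\rm id}\|\le1/2$. The elements $x_i=\gamma(\Phi\gamma)^{-1}(h_i)$ satisfy the definition with $C=2R$.
\end{proof}

\begin{prop}\label{notsimplex}
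An operator system which lifts cubes is not a simplex system.
\end{prop}

\begin{proof}
Suppose that $\cU$ is a simplex system which lifts cubes with constant $C$. Let $m$ be a power of $2$, let $[\theta_{ij}]$ be an $m\times m$ Hadamard matrix, and take $\Phi$ and $x_i$ as above. Define functionals on $\NC(m)$ by
$$\omega(1)=1,\quad\omega(h_i)=0,\qquad f_j(1)=0,\quad f_j(h_i)=\theta_{ij}.$$
Then $\omega\pm f_j$ are states. Let $\tilde\omega$ and $\tilde f_j$ be the unique normal functionals on $N_{\cU}$ that restrict to $\omega\circ\Phi$ and $f_j\circ\Phi$. By (M3) and uniqueness, $\tilde\omega\pm\tilde f_j$ are states. Hence $|\tilde f_j(a)|\le\tilde\omega(|a|)\le\tilde\omega(a^2)^{1/2}$ for self-adjoint $a$.

The elements $a_j=\sum_i\theta_{ij}zx_i$ satisfy $\sum_ja_j^2=m\sum_izx_i^2\le C^2m^2$. Therefore
$$m^2=\sum_j\tilde f_j(a_j)\le m^{1/2}\,\tilde\omega\Big(\sum_ja_j^2\Big)^{1/2}\le Cm^{3/2},$$
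which is false for large $m$.
\end{proof}

\section{Liftings of commutants}

For a tuple $a=(a_1,\dots,a_n)$ in a von Neumann algebra $M$, we put
$$\|a\|_{\rm r}=\Big\|\sum_ia_ia_i^*\Big\|^{1/2},\qquad\|a\|_{\rm c}=\Big\|\sum_ia_i^*a_i\Big\|^{1/2},$$
and
$$[a]_M=\Big\|\sum_ia_i\otimes\bar a_i\Big\|_{M\otimes_{\max}\overline M}^{1/2},$$
where $\overline M$ is the complex conjugate algebra. We use two theorems of Haagerup and Pisier. Proofs are given in \cite[Chapters 22 and 23]{P2}; see also \cite{P1} and the appendix of \cite{BMO}.
\begin{enumerate}
\item[(H1)] The number $[a]_M$ is the norm of $a$ in the complex interpolation space of exponent $1/2$ between $(M^n,\|\cdot\|_{\rm r})$ and $(M^n,\|\cdot\|_{\rm c})$. If $M$ is in standard form with modular conjugation $J$, then $[a]_M^2=\|\sum_ia_iJa_iJ\|$.
\item[(H2)] Let $N\subset M$ be a unital inclusion of von Neumann algebras. If $[a]_N=[a]_M$ for all finite tuples $a$ in $N$, then there is a conditional expectation from $M$ onto $N$, not necessarily normal.
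\end{enumerate}
By (H1) and the three lines lemma, for all $\alpha,\beta>0$ we have
\begin{equation}\label{Kfun}
\inf\{\alpha\|a'\|_{\rm r}+\beta\|a''\|_{\rm c}:a=a'+a''\text{ in }M^n\}\le\sqrt{\alpha\beta}\,[a]_M.
\end{equation}

We write $\E$ for the average over $\varepsilon\in\{-1,1\}^d$. For a function $W$ on $\{-1,1\}^d$ with self-adjoint operator values, Bessel's inequality reads $\sum_i(\E\,\varepsilon_iW)^2\le\E\,W^2$. The next lemma is the dual form of the Khintchine inequality of Lust-Piquard and Pisier \cite{LP}. We recall the truncation proof of Haagerup and Musat \cite{HM}, since we must stay inside a given algebra.

\begin{lem}\label{khintchine}
Suppose that $y_1,\dots,y_d$ are self-adjoint elements of a unital $C^*$-algebra $\cA$ with $\sum_iy_i^2\le1$. Then there is a function $W:\{-1,1\}^d\to\cA_{sa}$ with $\|W(\varepsilon)\|\le2$ and $\E\,\varepsilon_iW=y_i$.
\end{lem}

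\begin{proof}
For $S=\sum_i\varepsilon_iy_i$, we have
$$\E\,S^4=\Big(\sum_iy_i^2\Big)^2+\sum_{i\ne j}y_iy_j^2y_i+\sum_{i\ne j}(y_iy_j)(y_iy_j)\le3,$$
where the last sum is estimated by the Cauchy--Schwarz inequality. Let $f(s)=\max\{-1,\min\{s,1\}\}$, so that $|s-f(s)|\le s^2/4$. The errors $y_i'=y_i-\E\,\varepsilon_if(S)$ satisfy
$$\sum_i(y_i')^2\le\E\,(S-f(S))^2\le\tfrac3{16}\le\tfrac14.$$
Repeat the construction with $2y_i'$ in place of $y_i$, and so on, and sum the resulting geometric series.
\end{proof}

The following criterion is a relative of Haagerup's characterization of injectivity by an estimate with an arbitrary constant \cite{Haa}. The use of interpolation and of powers to remove constants goes back to Pisier \cite{P1}.

\begin{thm}\label{expectation}
Let $N\subset M$ be a unital inclusion of von Neumann algebras and $C>0$. Suppose that for every normal representation $\sigma:N\to B(H)$ and all self-adjoint contractions $w_1,\dots,w_m\in\sigma(N)'$, there are a representation $\pi$ of $M$ on a Hilbert space containing $H$ and self-adjoint operators $\hat w_i\in\pi(M)'$ such that
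$$\pi(a)|_H=\sigma(a)\quad(a\in N),\qquad P_H\hat w_i|_H=w_i,\qquad\|\hat w_i\|\le C.$$
Then there is a conditional expectation from $M$ onto $N$.
\end{thm}

\begin{proof}
First, we lift rows and columns simultaneously. Let $Y$ be a finite tuple in $\sigma(N)'$ with $\|Y\|_{\rm r},\|Y\|_{\rm c}\le1$. The real and imaginary parts $y_i$ of its entries satisfy $\sum_iy_i^2\le1$. Take $W$ from Lemma \ref{khintchine}. By the hypothesis, the finitely many operators $W(\varepsilon)$ lift to self-adjoint operators $\hat W(\varepsilon)\in\pi(M)'$ of norm at most $2C$. The operators $\hat y_i=\E\,\varepsilon_i\hat W$ compress to $y_i$, and $\sum_i\hat y_i^2\le4C^2$. Recombining real and imaginary parts, we obtain a tuple $\hat Y$ in $\pi(M)'$ which compresses to $Y$ and satisfies $\sum_l(\hat Y_l^*\hat Y_l+\hat Y_l\hat Y_l^*)\le8C^2$. By homogeneity, every finite tuple $Y$ in $\sigma(N)'$ has such a lifting with
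\begin{equation}\label{rowcol}
\|\hat Y\|_{\rm r},\ \|\hat Y\|_{\rm c}\le3C\max\{\|Y\|_{\rm r},\|Y\|_{\rm c}\}.
\end{equation}

Next, let $N$ be in standard form on $H$. We show that
\begin{equation}\label{weighted}
\Big\|\sum_ia_iy_i\Big\|\le3C\,\|y\|_{\rm r}^{1/2}\|y\|_{\rm c}^{1/2}\,[a]_M\qquad(a\in N^n,\ y\in(N')^n).
\end{equation}
Fix positive integers $p,q$ and put $k=\max\{p,q\}$. Let $\sigma$ be the amplification of $N$ on $\mathbb C^k\otimes H$, and consider the tuple
$$Y_{i,\mu,\nu}=e_{\mu\nu}\otimes y_i\in\sigma(N)'\qquad(i\le n,\ \mu\le p,\ \nu\le q).$$
Its row and column norms are $\sqrt q\,\|y\|_{\rm r}$ and $\sqrt p\,\|y\|_{\rm c}$. Let $L$ be the larger of the two, and take $\pi$ and $\hat Y$ as in \eqref{rowcol}. The operator
$$X=\sum_{i,\mu,\nu}e_{\mu\nu}\otimes\pi(a_i)\hat Y_{i,\mu,\nu}$$
compresses to $(\sum_{\mu,\nu}e_{\mu\nu}\otimes e_{\mu\nu})\otimes\sum_ia_iy_i$, whose norm is $\sqrt{pq}\,\|\sum_ia_iy_i\|$. If $a=a'+a''$ in $M^n$, then, since $\hat Y$ commutes with $\pi(M)$,
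$$X=\sum(e_{\mu\nu}\otimes\pi(a_i'))(1\otimes\hat Y_{i,\mu,\nu})+\sum(1\otimes\hat Y_{i,\mu,\nu})(e_{\mu\nu}\otimes\pi(a_i'')).$$
Each sum is a row times a column, so $\|X\|\le3CL(\sqrt q\,\|a'\|_{\rm r}+\sqrt p\,\|a''\|_{\rm c})$. By \eqref{Kfun}, $\|X\|\le3CL(pq)^{1/4}[a]_M$. Thus
$$\Big\|\sum_ia_iy_i\Big\|\le3C\max\big\{(q/p)^{1/4}\|y\|_{\rm r},\ (p/q)^{1/4}\|y\|_{\rm c}\big\}\,[a]_M.$$
Taking the infimum over $p$ and $q$ gives \eqref{weighted}.

Now suppose that $a\in N^n$ and $[a]_N=1$. By \eqref{Kfun} in $N$, for each $j\in\mathbb Z$ we can write $a=r_j+s_j$ in $N^n$ with $\|r_j\|_{\rm r}\le2^{1+j}$ and $\|s_j\|_{\rm c}\le2^{1-j}$. For $\ell=\lceil\log_2n\rceil$, we have
$$a=r_{-\ell}+\sum_{j=-\ell}^{\ell-1}(r_{j+1}-r_j)+s_\ell.$$
Each of these $2\ell+2$ tuples $v$ satisfies $\|v\|_{\rm r}\|v\|_{\rm c}\le18$. For the middle terms, this follows from $r_{j+1}-r_j=s_j-s_{j+1}$. For the two end terms, it follows because the row and column norms of an $n$-tuple differ by a factor of at most $\sqrt n$. The tuple $JvJ$ lies in $N'$ and has the same row and column norms as $v$. Therefore (H1) and \eqref{weighted} yield
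$$1=\Big\|\sum_ia_iJa_iJ\Big\|\le3\sqrt{18}\,C(2\ell+2)[a]_M.$$
By homogeneity,
\begin{equation}\label{log}
[a]_N\le26C(\log_2n+2)[a]_M\qquad(a\in N^n).
\end{equation}

Finally, put $u=\sum_ia_i\otimes\bar a_i$. The element $(u^*u)^k$ has the form $\sum_lb_l\otimes\bar b_l$ for an $n^{2k}$-tuple $b$ in $N$, with $[b]_N=[a]_N^{2k}$ and $[b]_M=[a]_M^{2k}$. Apply \eqref{log} to $b$, take $2k$-th roots and let $k\to\infty$. This gives $[a]_N\le[a]_M$. The reverse inequality always holds, so (H2) completes the proof.
\end{proof}

\section{The range of the Kirchberg type tensor theorem}

The next lemma reduces the problem to the case where the second factor is a simplex system. It is a matricial counterpart of results on tensor products of convex sets and cones \cite{NP,ALPP}.

\begin{lem}\label{simplex}
If $\cS\otimes_{\min}\cT=\cS\otimes_{\max}\cT$, then $\cS$ or $\cT$ is a simplex system.
\end{lem}

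\begin{proof}
Suppose that neither is. Let $\cA$ and $\cB$ be the $C^*$-algebras generated by $\cS$ and $\cT$. Some nonzero self-adjoint normal functional on $N_{\cS}$ vanishes on $z\cS$. Normalizing its positive and negative parts, we get distinct states $f_1,f_2$ on $\cA$ which have maximal GNS representations and a common restriction $f$ to $\cS$. Choose $g_1,g_2$ and $g$ for $\cT$ in the same way.

Let $p$ and $q$ be noncommuting rank one projections on $L=\mathbb C^2$. Let $\pi$ be the direct sum of the GNS representations of $f_1$ and $f_2$. We identify the two cyclic vectors with unit vectors in $pL$ and $(1-p)L$, so that $\pi$ acts on a space $L\oplus H$. Similarly, $g_1$, $g_2$ and $q$ give a representation $\sigma$ of $\cB$ on a space $L\oplus K$. Both $\pi$ and $\sigma$ are maximal. In block notation,
$$\pi_{11}(a)=f_1(a)p+f_2(a)(1-p),\qquad\sigma_{11}(b)=g_1(b)q+g_2(b)(1-q).$$
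These blocks are scalar for $a\in\cS$ and $b\in\cT$. Define a unital linear map $\Omega:\cS\otimes\cT\to B(L\oplus H\oplus K)$ by
$$\Omega(s\otimes t)=\begin{pmatrix}f(s)g(t)&g(t)\pi_{12}(s)&f(s)\sigma_{12}(t)\\ g(t)\pi_{21}(s)&g(t)\pi_{22}(s)&\pi_{21}(s)\sigma_{12}(t)\\ f(s)\sigma_{21}(t)&\sigma_{21}(t)\pi_{12}(s)&f(s)\sigma_{22}(t)\end{pmatrix}.$$

We claim that $\Omega_{nm}(P\otimes Q)\ge0$ for $P\in M_n(\cS)^+$ and $Q\in M_m(\cT)^+$. After a small perturbation and conjugation by scalar matrices, we may assume that $[f(P_{ij})]=I_n$ and $[g(Q_{kl})]=I_m$. Then
$$[\pi(P_{ij})]\otimes I_m=\begin{pmatrix}1&X\\X^*&D\end{pmatrix},\qquad I_n\otimes[\sigma(Q_{kl})]=\begin{pmatrix}1&Y\\Y^*&D'\end{pmatrix}$$
with $D\ge X^*X$ and $D'\ge Y^*Y$. It follows that
$$\Omega_{nm}(P\otimes Q)=\begin{pmatrix}1&X&Y\\X^*&D&X^*Y\\Y^*&Y^*X&D'\end{pmatrix}\ge\begin{pmatrix}1\\X^*\\Y^*\end{pmatrix}\begin{pmatrix}1&X&Y\end{pmatrix}\ge0.$$

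Thus $\Omega$ is completely positive on $\cS\otimes_{\max}\cT=\cS\otimes_{\min}\cT\subset\cA\otimes_{\min}\cB$. By the theorems of Arveson and Stinespring, there are commuting representations $\Pi$ of $\cA$ and $\Sigma$ of $\cB$, on a Hilbert space containing $L\oplus H\oplus K$, such that $\Pi(s)\Sigma(t)$ compresses to $\Omega(s\otimes t)$. Taking $t=1$ and using (M1), we see that $L\oplus H$ reduces $\Pi$ and that $\Pi$ restricts to $\pi$ there. Likewise, $\Sigma$ restricts to $\sigma$ on $L\oplus K$. Since $H\perp K$, for $\xi,\eta\in L$ we have
$$\langle\Pi(a)\Sigma(b)\xi,\eta\rangle=\langle\sigma(b)\xi,\pi(a^*)\eta\rangle=\langle\pi_{11}(a)\sigma_{11}(b)\xi,\eta\rangle.$$
The same computation applies in the opposite order. Hence $\pi_{11}(a)$ commutes with $\sigma_{11}(b)$, that is,
$$(f_1(a)-f_2(a))(g_1(b)-g_2(b))(pq-qp)=0$$
for all $a\in\cA$ and $b\in\cB$. This is a contradiction.
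\end{proof}

\begin{thm}\label{rigid}
Suppose that $\cU$ lifts cubes and that $\cT$ is an operator system with $\cU\otimes_{\min}\cT=\cU\otimes_{\max}\cT$. Then $\cT$ has the weak expectation property.
\end{thm}

\begin{proof}
Write $\cT\subset\cA\subset\cB$, where $\cB=B(K)$ and $\cA$ is the $C^*$-algebra generated by $\cT$. Let $z\in\cA^{**}\subset\cB^{**}$ be the projection corresponding to the maximal representations. We verify the hypothesis of Theorem \ref{expectation} for
$$N=N_{\cT}=z\cA^{**}\subset M=z\cB^{**}z.$$

Let $\sigma:N\to B(H)$ be a normal representation, and let $w_1,\dots,w_m\in\sigma(N)'$ be self-adjoint contractions. The representation $\rho(a)=\sigma(za)$ of $\cA$ is maximal. If $\cU$ lifts cubes with constant $C$, then there are a unital completely positive map $\varphi:\cU\to\sigma(N)'$ and self-adjoint elements $x_i\in\cU$ with $\varphi(x_i)=w_i$ and $\|x_i\|\le C$.

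Let $\mathcal D$ be a $C^*$-algebra generated by $\cU$. The map $\varphi\cdot\rho|_{\cT}$ is unital and completely positive on
$$\cU\otimes_{\max}\cT=\cU\otimes_{\min}\cT\subset\mathcal D\otimes_{\min}\cB.$$
Extending and dilating it, we get commuting representations $\Lambda$ of $\mathcal D$ and $\Pi$ of $\cB$, on a Hilbert space $\hat H\supset H$, with
$$P_H\Lambda(x)\Pi(t)|_H=\varphi(x)\rho(t)\qquad(x\in\cU,\ t\in\cT).$$
Extend $\Pi$ normally to $\cB^{**}$. By (M1) and normality, $\Pi(a)|_H=\sigma(za)$ for all $a\in\cA^{**}$. In particular, $H\subset\Pi(z)\hat H$. Let $\pi$ be the representation of $M$ on $\Pi(z)\hat H$ given by $\Pi$. Each $\Lambda(x_i)$ commutes with $\Pi(\cB^{**})$, so it restricts to a self-adjoint operator $\hat w_i\in\pi(M)'$. This operator has norm at most $C$ and compresses to $w_i$.

By Theorem \ref{expectation}, there is a conditional expectation $E:M\to N$. The unital completely positive map $b\in\cB\mapsto E(zbz)\in N_{\cT}$ sends each $t\in\cT$ to $zt$. By Proposition \ref{notsimplex} and Lemma \ref{simplex}, $\cT$ is a simplex system. Composing with the map in Lemma \ref{bidual}, we obtain a completely positive map $B(K)\to\cT^{**}$ which extends the inclusion of $\cT$.
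\end{proof}

\begin{thm}\label{main}
For an operator system $\cT$ and a cardinal $\kappa\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] there is a $\kappa$-universal operator system $\cU$ with the lifting property such that $\cU\otimes_{\min}\cT=\cU\otimes_{\max}\cT$;
\item[(ii)] every operator system of dimension at most $\kappa$ is a quotient of some operator system $\cU$ such that $\cU\otimes_{\min}\cT=\cU\otimes_{\max}\cT$;
\item[(iii)] $\kappa\le\aleph_0$, or $\cT$ has the weak expectation property.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii). This is immediate.

(ii) $\Rightarrow$ (iii). If $\kappa$ is uncountable, apply (ii) to $\NC(I)$ with $|I|=\aleph_1$. The resulting $\cU$ lifts cubes by Proposition \ref{cubes}, so Theorem \ref{rigid} applies.

(iii) $\Rightarrow$ (i). If $\kappa\le\aleph_0$, take $\cU=\mathfrak K$ and use Theorem \ref{K}. Otherwise, take $\cU=\mathfrak C_I$ for a sufficiently large $I$ and use \eqref{known}.
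\end{proof}

The next corollary shows that Theorem \ref{K} (iv) is also sharp. Neither the passage to a dense subsystem nor separability can be omitted.

\begin{cor}
For an operator system $\cT$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cT$ has the weak expectation property;
\item[(ii)] every separable operator system is a quotient of some $\cU$ with $\cU\otimes_{\min}\cT=\cU\otimes_{\max}\cT$;
\item[(iii)] every operator system has a dense subsystem which is a quotient of some $\cU$ with $\cU\otimes_{\min}\cT=\cU\otimes_{\max}\cT$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main}, (i) implies (ii) and (iii). Conversely, apply (ii) to the completion of $\NC(\mathbb N)$, or (iii) to $\NC(I)$ with $I$ uncountable. Then use Proposition \ref{cubes} and Theorem \ref{rigid}.
\end{proof}

We can now describe all pairs of universal objects for which a Kirchberg type tensor theorem holds.

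\begin{cor}
Suppose that $\cU$ is $\aleph_1$-universal and that $\cT$ contains a copy of every finite dimensional operator system. Then $\cU\otimes_{\min}\cT=\cU\otimes_{\max}\cT$ if and only if $\cU$ has the local lifting property and $\cT$ has the weak expectation property.
\end{cor}

\begin{proof}
Sufficiency is \eqref{known}. Suppose that the two tensor products agree. By Proposition \ref{cubes} and Theorem \ref{rigid}, $\cT$ has the weak expectation property.

A positive matrix $u$ over $\cU\otimes_{\min}B(H)$ is positive over $\cU\otimes_{\min}F$ for some finite dimensional operator system $F\subset B(H)$. Embed $F$ in $\cT$. Then $u$ is positive over $\cU\otimes_{\max}\cT$. The inclusion $F\subset B(H)$ extends to a unital completely positive map $\cT\to B(H)$, so $u$ is positive over $\cU\otimes_{\max}B(H)$. Hence $\cU$ has the local lifting property.
\end{proof}

We turn to the analogue of Kirchberg's conjecture. A {\em game} consists of a probability $\mu$ on a finite set of question pairs $(x,y)$ and a set $G$ of winning quadruples $(x,y,a,b)$, with answers $a,b\in\mathbb Z_k$. Its {\em quantum value} is the supremum of
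$$\Big\|\sum_{(x,y,a,b)\in G}\mu(x,y)\,A_x^a\otimes B_y^b\Big\|_{\min}$$
over positive operators with $\sum_aA_x^a\le1$ and $\sum_bB_y^b\le1$. Its {\em commuting value} is the supremum of $\|\sum_G\mu(x,y)P_x^aQ_y^b\|$ over projection valued measures $(P_x^a)_a$ and $(Q_y^b)_b$ such that each $P_x^a$ commutes with each $Q_y^b$.

There is a game with commuting value $1$ and quantum value at most $1/2$ \cite{JNVWY}. Its parallel repetitions have commuting value $1$, and their quantum values tend to $0$ by Yuen's theorem \cite{Y}.

\begin{thm}\label{conjecture}
There is a $\kappa$-universal operator system $\cU$ with
$$\cU\otimes_{\min}\cU=\cU\otimes_{\rm c}\cU$$
if and only if $\kappa\le\aleph_0$.
\end{thm}

\begin{proof}
If $\kappa\le\aleph_0$, take $\cU=\mathfrak K$. Suppose that $\kappa$ is uncountable and that $\cU$ is such a system. By Proposition \ref{cubes}, $\cU$ lifts cubes with some constant $C$.

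Consider a game of quantum value $\delta$ and commuting projection valued measures $P_x^a$ and $Q_y^b$. For $\zeta=e^{2\pi i/k}$ and $j\in\mathbb Z_k$, the operators $\sum_a\zeta^{aj}P_x^a$ are unitary. We lift their real and imaginary parts. This gives a unital completely positive map $\varphi$ from $\cU$ to the $C^*$-algebra generated by the $P_x^a$, and elements $u_{x,j}\in\cU$ with
$$\varphi(u_{x,j})=\sum_a\zeta^{aj}P_x^a,\qquad\|u_{x,j}\|\le2C.$$
Put $p_x^a=k^{-1}\sum_j\zeta^{-aj}u_{x,j}$. Then $\varphi(p_x^a)=P_x^a$, and in any $C^*$-algebra containing $\cU$ we have
$$\sum_a(p_x^a)^*p_x^a=\frac1k\sum_ju_{x,j}^*u_{x,j}\le4C^2.$$
Define $\psi$ and $q_y^b$ from the $Q_y^b$ in the same way.

Let $v$ be the column over $\cU\otimes\cU$ with entries $\mu(x,y)^{1/2}\,p_x^a\otimes q_y^b$, indexed by $G$. Computing $v^*v$ spatially gives $\|v\|_{\min}^2\le16C^4\delta$. The ranges of $\varphi$ and $\psi$ commute, so $\varphi\cdot\psi$ is completely contractive on $\cU\otimes_{\rm c}\cU=\cU\otimes_{\min}\cU$. Hence
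$$\Big\|\sum_G\mu(x,y)P_x^aQ_y^b\Big\|=\|(\varphi\cdot\psi)(v)\|^2\le16C^4\delta.$$
Thus the commuting value of every game is at most $16C^4$ times its quantum value. This contradicts the results quoted above.
\end{proof}

\begin{rem}
For the commuting tensor product, $\mathfrak C_I\otimes_{\min}\cT=\mathfrak C_I\otimes_{\rm c}\cT$ characterizes the double commutant expectation property of $\cT$ \cite[Theorem 4.2]{H2}. We do not know whether this property is forced for every operator system $\cT$ when $\mathfrak C_I$ is replaced by an arbitrary $\aleph_1$-universal system. Theorem \ref{rigid} shows that it is forced when $\cT$ is a $C^*$-algebra, since ${\rm c}$ and $\max$ then coincide.
\end{rem}

\end{document}
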